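\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\Te}{T_{\rm 1e}}
\newcommand{\Tn}{T_{\rm 2n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nuclear spin quantum memory with exact correction of electron spin flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A nuclear spin is a natural memory for an electron spin qubit, but the hyperfine coupling used to write the memory also exposes it to the relaxation of the electron. In the $^{31}$P memory of Morton \emph{et al.}~\cite{morton}, one electron flip erases the stored phase. The coherence time $\Tn$ is therefore at most $2\Te$, and the error after a short storage time $t$ is $t/4\Te$. Later decoupling and coding schemes reduce the coefficient of this error, but at finite drive amplitude or correction rate it remains of first order in $1/\Te$. Here we show theoretically that the first-order error can be removed exactly. For a nuclear register with $2n$ distinct hyperfine levels, such as one spin $I=n-\frac12$, we construct a constant drive, no stronger than the hyperfine coupling, under which any $n-1$ electron flips at any times leave the stored qubit intact. For a spin with resolved hyperfine lines the error is then at most $(t/4\Te)^n/n!$, and $\Tn=2n^2\Te$. No nuclear drive achieves a higher order. For $I=9/2$ the error at $t=\Te$ falls from $0.20$ to below $10^{-5}$. For $^{123}$Sb and $^{209}$Bi donors, whose coupling is too strong for such a drive, we show that storage at zero field removes the first-order error with no drive at all.

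The longest donor coherence times have been obtained by avoiding electron flips. Cooling has given minutes in neutral $^{31}$P~\cite{steger}, and removing the electron has given hours~\cite{saeedi}. When the electron remains and relaxes, the limit can be passed by averaging the coupling $A$ away, through fast dissipation~\cite{maurer}, pulses~\cite{chen} or a continuous drive. A drive of amplitude $\Omega\gg A$ gives $\Tn\sim2\Te(\Omega/A)^2$~\cite{cohen}. Pairs of nuclei provide a protected subspace~\cite{reiserer}, which is exact only if their couplings are equal in magnitude. The closest work to ours is that of Layden, Chen and Cappellaro~\cite{layden}, whose codes correct this noise to the highest possible order in $A\tau$, where $\tau$ is the time between corrections. Related codes exist for single large spins~\cite{chiesa,gross}. These codes need corrections faster than the hyperfine precession, and at finite $\tau$ they do not correct even one flip exactly.

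We use the code words of Refs.~\cite{layden,chiesa,gross}, together with the idea of choosing a Hamiltonian so that the time of an error does not matter~\cite{vy,rosenblum,ma}. The new element is the drive. It acts on the nuclei alone, does not cancel or average the coupling, and makes the expansion parameter $t/\Te$ rather than $At$.

We adopt the high-field model of Ref.~\cite{morton}. In the rotating frame,
\begin{equation}
\mathcal H=S_z\otimes H_E+H_c ,
\label{eq:H}
\end{equation}
where $H_E$ is the hyperfine operator ($AI_z$ for one nucleus) and $H_c$ is the nuclear drive. The electron starts in $\ket{\downarrow}$ and flips at rate $\gamma/2$, with $\gamma=1/\Te$. The nuclei evolve under $H_{\uparrow,\downarrow}=H_c\pm H_E/2$ according to its current state. We measure the error $\eps$ as one minus the entanglement fidelity, so that the average state fidelity is $1-2\eps/3$. For the memory of Ref.~\cite{morton},
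\begin{equation}
\eps=\tfrac12\left(1-e^{-t/2\Te}\right).
\label{eq:old}
\end{equation}

Suppose that $H_E$ has $2n$ distinct eigenvalues. The nuclear space can then be written as a logical qubit $\ket{\ell}$ times a chain of $n$ sites $\ket{r}$, $r=0,\dots,n-1$, in such a way that (Supplementary Information A)
\begin{align}
H_E&=D+h_1+h_2+\dots+h_n,\label{eq:chain}\\
h_j&=b_j\,\openone\otimes\left(\ket{j-1}\!\bra{j}+\ket{j}\!\bra{j-1}\right),\quad j<n,\nonumber\\
h_n&=b_n\,Z\otimes\ket{n-1}\!\bra{n-1}.\nonumber
\end{align}
Here $b_j>0$, $Z$ is the logical Pauli operator, and $D$ is a diagonal operator on the chain alone. Only $h_n$, at the far end of the chain, acts on the qubit. We store the qubit at $r=0$ and apply the drive
\begin{equation}
H_c=\tfrac12\left(h_1-h_2+h_3-\cdots\right),
\label{eq:drive}
\end{equation}
which satisfies $\|H_c\|\le\|H_E\|/2$. The two conditional Hamiltonians become
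\begin{equation}
H_\uparrow=\frac D2+\sum_{j\ \rm odd}h_j,\qquad
H_\downarrow=-\frac D2-\sum_{j\ \rm even}h_j .
\label{eq:cond}
\end{equation}
Each breaks the chain into disconnected pairs of sites. For $n=5$ the pattern is
\begin{equation*}
\begin{array}{rl}
\downarrow:&\quad(0)\quad(1\;2)\quad(3\;4)\\
\uparrow:&\quad(0\;1)\quad(2\;3)\quad(4)^{Z}
\end{array}
\end{equation*}
where the superscript marks $h_n$. While the electron is still, the state cannot leave its pair, however long we wait. Each flip lets it advance by at most one site, and $h_n$ cannot act before the $n$th flip. For every coupling strength and every $t$ it follows that (Supplementary Information B)
\begin{equation}
\eps\le\frac{1}{n!}\left(\frac{t}{2\Te}\right)^{n}.
\label{eq:exact}
\end{equation}
No measurement, pulse or reset is used during storage. The read operation swaps the logical qubit back to the electron and leaves the record of the flips in the chain.

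The decay can be solved in the limit $A\gg\gamma$ used in Ref.~\cite{morton}, provided that the spectrum of $H_E$ is symmetric about zero. This holds for $AI_z$ and for any sum $\sum_kA_kI_{kz}$. Each flip is then one step of a random walk, and the coherence $C(t)$ is the probability that the walk has not yet reached the far end (Supplementary Information C). We obtain
\begin{equation}
\eps\le\frac1{n!}\left(\frac{t}{4\Te}\right)^{n},\qquad
\Tn\equiv\int_0^\infty\! C\,dt=2n^2\,\Te ,
\label{eq:main}
\end{equation}
and the first bound is attained at leading order in $t$. The case $n=1$ returns the result of Ref.~\cite{morton}. A single half-integer spin has $n=I+\frac12$, and $N$ spin-1/2 nuclei with generic couplings have $n=2^{N-1}$.

Table~\ref{tab} gives examples. The gain over decoupling lies in the order of the error. A continuous drive of the same norm, $\Omega=AI$, has about the same $\Tn$ by the estimate of Ref.~\cite{cohen}, but its decay is exponential. For $I=9/2$ its error at $t=\Te$ is of order $10^{-2}$, a thousand times larger than Eq.~(\ref{eq:main}).

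\begin{table}[t]
\caption{\textbf{Storage error due to electron relaxation.} The middle rows follow from Eq.~(\ref{eq:main}) and the last from Eq.~(\ref{eq:zf}). The final column is the time at which $\eps$ reaches $10^{-3}$. Times are in units of $\Te$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Memory&Order&$\Tn$&$\eps(\Te)$&Time\\
\hline
$I=1/2$~\cite{morton}&1&2&$0.20$&$0.004$\\
$I=3/2$, driven&2&8&$<3.2\times10^{-2}$&$>0.17$\\
$I=5/2$, driven&3&18&$<2.7\times10^{-3}$&$>0.72$\\
$I=7/2$, driven&4&32&$<1.7\times10^{-4}$&$>1.5$\\
$I=9/2$, driven&5&50&$<8.2\times10^{-6}$&$>2.6$\\
$^{209}$Bi, $B_0=0$&2&&$<6.8\times10^{-2}$&$>0.10$
\end{tabular}
\end{ruledtabular}
\end{table}

The smallest case is simple. For $I=3/2$, up to a known logical precession, the drive and code are
\begin{gather}
H_c=\tfrac A4\left(I_z+I_x^2-I_y^2\right),\label{eq:32}\\
\ket{0_L}=\tfrac12\ket{\tfrac32}+\tfrac{\sqrt3}2\ket{-\tfrac12},\quad
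\ket{1_L}=\tfrac{\sqrt3}2\ket{\tfrac12}-\tfrac12\ket{-\tfrac32}.\nonumber
\end{gather}
This is a detuning plus a $\Delta m=\pm2$ drive of the kind used in nuclear electric resonance~\cite{asaad}. Hamiltonians of this form have also been proposed, at other parameter values, as protection against charge noise~\cite{mcintyre}.

The lifetime can be extended much further if the chain is occasionally returned to $r=0$. Suppose that an engineered dissipation does this at rate $\kappa$, without acting on the qubit or the electron. For $n\ge2$ and any coupling strength we find (Supplementary Information B)
\begin{equation}
\eps\le\frac{t}{2\Te}\left(1+2\kappa\Te\right)^{-(n-2)} .
\label{eq:reset}
\end{equation}
The suppression is exponential in $n$ at any fixed $\kappa$. The reset has to compete only with $1/\Te$, whereas the corrections of Ref.~\cite{layden} have to compete with $A$. For $I=9/2$ and $\kappa=50/\Te$, the error is at most that of a simple memory with $\Tn=10^6\,\Te$.

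Two limits show how far these results can be improved (Supplementary Information D). First, the order $n$ is optimal: no encoding, decoding or nuclear drive, of any finite strength and time dependence, corrects $n$ flips in $2n$ distinct levels. Second, weak control cannot help. If the controls are weak compared with the spacing of the electron resonance lines, the error is at least that of Eq.~(\ref{eq:old}) at all times. This holds for any encoding in a single donor of any nuclear spin, at any nonzero field, even with measurement and feedback. Under weak control, the storage error of Ref.~\cite{morton} is thus exactly optimal.

The second limit matters for group-V donors, whose couplings of 100~MHz and more are far above available nuclear drive amplitudes. It leaves one opening: at zero field the lines merge into degenerate groups. We model relaxation there as isotropic randomisation of the electron at rate $\gamma$. This is motivated by the cubic symmetry of the site and the field-independent two-phonon relaxation of donors~\cite{feher,honig}. Both $^{123}$Sb ($I=7/2$) and $^{209}$Bi ($I=9/2$) have a multiplet of total spin $F=4$, in which we store the qubit as
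\begin{equation}
\begin{split}
\ket{0_L}&=\sqrt{1/3}\,\ket{-4}+\sqrt{2/3}\,\ket{2},\\
\ket{1_L}&=\sqrt{2/3}\,\ket{-2}-\sqrt{1/3}\,\ket{4}.
\end{split}
\label{eq:code4}
\end{equation}
This is a known code~\cite{aab}, and such codes are known to correct absorption and emission between multiplets~\cite{jain,aydin}. We apply it to electron relaxation and bound the error at all times. With no drive, a unitary read operation and any value of $A$ (Supplementary Information E),
\begin{equation}
\eps\le c\left(\gamma t-1+e^{-\gamma t}\right)\le\frac c2\left(\frac t{\Te}\right)^2 ,
\label{eq:zf}
\end{equation}
where $c=11/60$ for $^{209}$Bi and $c=175/768$ for $^{123}$Sb. At an error of $10^{-3}$, the bismuth memory lasts at least 25 times longer than Eq.~(\ref{eq:old}) allows. A code of this type needs $F\ge7/2$~\cite{zhang}, so the lighter donors cannot host one.

These results concern the error caused by electron relaxation in the stated models. We report no experiment, we do not surpass the measured lifetimes of ionised donors, and we do not improve a lone $^{31}$P nucleus. The driven scheme suits weakly coupled nuclei; for example, $^{73}$Ge ($I=9/2$) has been coupled to a silicon quantum dot with a tunable $A$ of a few hundred kHz~\cite{steinacker}. For $I>3/2$ it needs multiple-quantum drives, and we have not designed hardware for these or for the reset. Both schemes also need accurate calibration (see Methods). Within these limits, a single nucleus can store a qubit with an error of order $I+\frac12$ in the relaxation rate of the electron to which it remains fully coupled.

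\clearpage
\begin{widetext}
\section{Methods}

We set $\hbar=1$ and use the high-temperature master equation
\begin{equation}
\dot\rho=-i[\mathcal H,\rho]+\frac\gamma2\left(S^+\rho S^-+S^-\rho S^+-\rho\right).
\label{eq:me}
\end{equation}
Equation~(\ref{eq:H}) is written in the frame that rotates with the electron Zeeman term and with all static nuclear terms that commute with $H_E$. As in Ref.~\cite{morton}, it omits the non-secular hyperfine terms and direct nuclear relaxation. Since $\mathcal H$ commutes with $S_z$, an electron prepared in $\ket\downarrow$ follows a classical trajectory whose flips form a Poisson process of rate $\gamma/2$. Pure dephasing of the electron has no effect on it.

The nucleus is prepared in $\ket{\ell=0,r=0}$. The write operation is a SWAP between the electron and the logical qubit, labelled so that the electron is left in $\ket\downarrow$. The read operation is the same SWAP. Both are treated as ideal and instantaneous. In practice they add an error that does not grow with the storage time.

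In a unitary dilation of the master equation, an unwanted Hamiltonian of norm $\eta$ changes the final state vector by at most $\eta t$. It therefore raises $\sqrt\eps$ by at most $\eta t$. This bound covers errors in the drive and stray fields, and it preserves the gain only when $\eta$ is small compared with $\gamma$. In the zero-field scheme with $\Te=1$~ms, this means stray fields below a few nT.

We use the Knill--Laflamme theorem~\cite{kl}: a code with projector $P$ corrects a linear space of error operators exactly if and only if $PE^\dagger E'P\propto P$ for all $E,E'$ in that space. The errors then map the code into mutually orthogonal, undistorted copies of itself, whose number is at most the dimension of the error space.

\section{Supplementary Information}

\subsection{A. The chain basis and the drive}

Let $H_E$ have eigenvalues $\lambda_1<\dots<\lambda_{2n}$ and eigenvectors $\ket{\lambda_i}$, and put $w_i=\prod_{k\ne i}|\lambda_i-\lambda_k|^{-1}$. The divided difference of $\lambda^p$ on these $2n$ points vanishes for $p\le2n-2$, so
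\begin{equation}
\sum_i(-1)^iw_i\lambda_i^p=0,\qquad p=0,\dots,2n-2 .
\label{eq:mom}
\end{equation}
Define the normalised states
\begin{equation}
\ket{0,0}\propto\sum_{i\ \rm even}\sqrt{w_i}\ket{\lambda_i},\qquad
\ket{1,0}\propto\sum_{i\ \rm odd}\sqrt{w_i}\ket{\lambda_i}.
\end{equation}
They lie in two orthogonal $n$-dimensional subspaces, each invariant under $H_E$. By Eq.~(\ref{eq:mom}), they give the same moments of $H_E$ up to order $2n-2$.

Gram--Schmidt orthogonalisation of $H_E^r\ket{\ell,0}$, for $r=0,\dots,n-1$, gives a basis $\ket{\ell,r}=\pi_r(H_E)\ket{\ell,0}$ of each subspace. The polynomial $\pi_r$ has degree $r$ and depends on moments up to order $2r$, so it is the same for both values of $\ell$. In this basis $H_E$ is tridiagonal, with positive off-diagonal entries $b_1,\dots,b_{n-1}$. The element $\bra{\ell,r}H_E\ket{\ell,r'}$ depends on moments up to order $r+r'+1$. It is therefore independent of $\ell$ unless $r=r'=n-1$. The two remaining entries differ by the difference of the traces,
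\begin{equation}
2b_n=\sum_{i\ \rm even}\lambda_i-\sum_{i\ \rm odd}\lambda_i>0 .
\end{equation}
Placing their mean and the other diagonal entries in $D$ gives Eq.~(\ref{eq:chain}).

Conjugation by $X\otimes\sum_r(-1)^r\ket r\!\bra r$, with $X$ the logical Pauli operator, reverses every $h_j$ and fixes $D$. Hence $\|\sum_jh_j\|\le\|H_E\|$. The signs of the $h_j$ can be changed independently by conjugating with $X$ and with diagonal sign matrices on the chain. Thus $2H_c$ is unitarily equivalent to $\sum_jh_j$, and $\|H_c\|\le\|H_E\|/2$.

If the spectrum is symmetric about zero, the map $\lambda\to-\lambda$ exchanges the two weighted sets of eigenvalues. The two tridiagonal matrices then have opposite diagonals, which forces $D=0$. For $H_E=AI_z$ with $A>0$ the weights are binomial, the states $\ket{\ell,r}$ are the even and odd superpositions of $I_x=\pm(I-r)$, and $b_j=\frac A2\sqrt{j(2n-j)}$.

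Equation~(\ref{eq:32}) can be checked directly. Let $\tau_{x,z}$ be Pauli matrices on the pair $m=(\frac32,-\frac12)$, where $Z=1$, and on the pair $m=(\frac12,-\frac32)$, where $Z=-1$. Then $I_z=\tau_z+Z/2$ and $I_x^2-I_y^2=\sqrt3\,\tau_x$, so
\begin{equation}
H_\downarrow=\tfrac A4\left(\sqrt3\,\tau_x-\tau_z\right)-\tfrac A8Z,\qquad
H_\uparrow=\tfrac A4\left(\sqrt3\,\tau_x+3\tau_z\right)+\tfrac{3A}8Z .
\end{equation}
The code words are eigenstates of $H_\downarrow$ with energies $\pm3A/8$, and the two precession axes are perpendicular. This is Eq.~(\ref{eq:cond}) with $b_1=\sqrt3A/2$ and $b_2=A$, plus the common term $3AZ/8$.

\subsection{B. Exact correction of $n-1$ flips}

Call the time between the $k$th and $(k+1)$th flips period $k$. By Eq.~(\ref{eq:cond}), the term $h_j$ is present in period $k$ only if $j$ and $k$ have the same parity. In particular $h_{k+1}$ is absent.

We claim that throughout period $k\le n-1$ the state is $\ket\psi\otimes\ket\chi$, where $\ket\psi$ is the stored qubit and $\ket\chi$ is independent of $\psi$ and supported on $r\le k$. At the start of period $k$ this holds by induction, or by the preparation if $k=0$. If $k<n-1$, the absence of $h_{k+1}$ makes the sites $r\le k$ an invariant subspace, on which $h_n$ vanishes. If $k=n-1$, then $h_n$ is itself absent. In both cases the Hamiltonian acts only on the chain, which proves the claim. No assumption about the flip times has been made.

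The read operation therefore returns $\ket\psi$ exactly unless at least $n$ flips have occurred. For a Poisson variable of mean $\mu=\gamma t/2$ this has probability at most $\mu^n/n!$, which gives Eq.~(\ref{eq:exact}).

For the reset we add the Lindblad operators $\sqrt\kappa\,\openone\otimes\ket0\!\bra r$, with $r=0,\dots,n-1$. They return the chain to $r=0$ at the times of an independent Poisson process of rate $\kappa$. After a reset the induction starts again, from period 0 if the electron is $\downarrow$ and from period 1 if it is $\uparrow$. A logical error thus needs a run of at least $n-1$ flips with no reset between them. The mean number of flips up to time $t$ is $\gamma t/2$. Each is followed by $n-2$ further flips before the next reset with probability $[\gamma/(\gamma+2\kappa)]^{n-2}$. The product of these two quantities bounds $\eps$ and is Eq.~(\ref{eq:reset}).

\subsection{C. Decay of the stored coherence}

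Take $D=0$. All the $h_j$ commute with $Z$, so the logical qubit suffers only dephasing. Let $M$ be the operator on the chain that multiplies $\ket0\!\bra1$ in the nuclear density matrix, normalised to $M(0)=\ket0\!\bra0$. Then $C={\rm Tr}\,M$, averaged over trajectories, and $\eps=(1-{\rm Re}\,C)/2$. During a period of length $\tau$,
\begin{equation}
M\to e^{-iH^{+}\tau}M\,e^{iH^{-}\tau},
\label{eq:M}
\end{equation}
where $H^\pm$ is the current Hamiltonian at $Z=\pm1$.

Now scale all the $b_j$ to infinity at fixed $\gamma$ and $t$. Given $k$ flips, the period lengths $\tau_0,\dots,\tau_k$ are uniformly distributed on the simplex $\sum_i\tau_i=t$. The coherence is a finite sum of terms $\exp(i\sum_i\nu_i\tau_i)$, where $\nu_i$ is a frequency of the map~(\ref{eq:M}) in period $i$. Here $\nu_0=0$, because $H_\downarrow$ annihilates the site $r=0$. By the Riemann--Lebesgue lemma, only terms in which every $\nu_i$ is zero survive the average. Each map~(\ref{eq:M}) may therefore be replaced by its time average. The sum over $k$ converges to the corresponding limit by dominated convergence.

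On a pair of sites joined by $h_j$ with $j<n$, the time average replaces both diagonal entries of $M$ by their mean. When $h_n$ is present, the diagonal entry at $r=n-1$ rotates at frequency $2b_n$ and averages to zero. A lone site $r=0$ is unchanged. The diagonal of $M$ thus evolves on its own, whether or not the $b_j$ are distinct.

Label the pair $(j-1,j)$ by $j$, the lone site $r=0$ by $0$, and the site acted on by $h_n$ by $n$. A flip takes weight from $0$ to $1$, and from $j$ to $j\pm1$ in equal parts. Weight that reaches $n$ is lost. This is the absolute value of a simple random walk that steps at rate $\gamma/2$. Hence $C(t)={\rm Prob}(T>t)$, where $T$ is the time at which such a walk, started at 0, first reaches $\pm n$.

For a walk started at $j$, the average $u_j=\langle e^{-sT}\rangle$ satisfies
\begin{equation}
\tfrac\gamma4\left(u_{j+1}+u_{j-1}-2u_j\right)=su_j,\qquad u_{\pm n}=1 .
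\end{equation}
This is the recurrence of the Chebyshev polynomials $\mathcal T_j$, and so
\begin{equation}
u_0=\frac1{\mathcal T_n(1+2s/\gamma)}=\prod_{p=1}^n\frac{\theta_p}{s+\theta_p},\qquad
\theta_p=\gamma\sin^2\frac{(2p-1)\pi}{4n}.
\end{equation}
From $\mathcal T_n'(1)=n^2$ we get $\Tn=\langle T\rangle=2n^2/\gamma$. The product shows that $T$ is a sum of $n$ independent exponential variables with rates $\theta_p$. Bounding each density by $\theta_p$ gives ${\rm Prob}(T\le t)\le t^n\prod_p\theta_p/n!$, with equality at leading order in $t$. The leading coefficient of $\mathcal T_n$ is $2^{n-1}$, so $\prod_p\theta_p=2(\gamma/4)^n$. This proves Eq.~(\ref{eq:main}).

\subsection{D. Limits on other protocols}

\emph{The order $n$ is optimal.} Fix $t>0$ and a bounded, piecewise continuous nuclear drive $H_c(\cdot)$. Let the qubit be encoded in the nuclei, with the electron in an eigenstate of $S_z$. Write $V(t_1,\dots,t_n)$ for the nuclear propagator with flips at $t_1<\dots<t_n$. All these trajectories end in the same electron state.

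Suppose that a two-dimensional code with projector $P$ corrected all of them. The Knill--Laflamme condition would hold on the linear span of the $V$. This span is closed, so it contains their derivatives and limits. Differentiating with respect to $t_i$ inserts $\pm iH_E$ at time $t_i$. Differentiate once in each of $t_1,\dots,t_p$, and then let all the flip times tend to zero. Up to a phase the result is $UH_E^p$, with the same unitary $U$ for every $p=0,\dots,n$. Therefore
\begin{equation}
PH_E^qP\propto P,\qquad q=0,\dots,2n .
\end{equation}
Each $\ket{\lambda_i}\!\bra{\lambda_i}$ is a polynomial in $H_E$ of degree $2n-1$, so $P\ket{\lambda_i}\!\bra{\lambda_i}P\propto P$. The left side has rank at most one and $P$ has rank two, so the left side vanishes. Summing over $i$ gives $P=0$, a contradiction.

A general encoding channel does no better, since perfect recovery would make the range of each of its nonzero Kraus operators such a code. The sets of encoding and decoding channels are compact, so the error conditional on $n$ flips has a minimum $c_0>0$, which does not depend on $\gamma$. Thus every such protocol has $\eps\ge c_0\,e^{-\gamma t/2}(\gamma t/2)^n/n!$.

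\emph{Weak control cannot beat Eq.~(\ref{eq:old}).} By weak control we mean the secular limit, in which the spacing of the electron resonance lines is much larger than $\gamma$ and the control rates. In this limit $S^+$ and $S^-$ in Eq.~(\ref{eq:me}) are each replaced by their separate frequency components. We allow any control Hamiltonian, measurement and feedback, but no quantum storage outside the donor.

We first show that at nonzero field each component connects just one pair of levels. For Eq.~(\ref{eq:H}) this is immediate. For the full Hamiltonian $\omega_eS_z-\omega_II_z+A\,\bm S\cdot\bm I$, put $\omega=\omega_e+\omega_I$ and $\Delta=A(I+\frac12)$, and choose the $z$ axis so that $A\omega>0$. The levels with $S_z+I_z=m$ have the Breit--Rabi energies
\begin{equation}
-\tfrac A4-\omega_Im\pm R_m,\qquad R_m=\tfrac12\sqrt{\Delta^2+2A\omega m+\omega^2},
\end{equation}
with only one sign occurring at $m=\pm(I+\frac12)$. Let $s_m=R_m+R_{m+1}$. Since $R_{m+1}^2-R_m^2=A\omega/2$, the frequencies of $S^+$, apart from a common shift, are among $\pm s_m$ and $\pm A\omega/2s_m$. The $s_m$ increase strictly with $m$, and $s_m^2\ge A\omega/2$. Equality requires $R_m=0$, which can occur only at the lowest $m$, where there is a single level. Distinct transitions therefore have distinct frequencies.

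Every jump operator $L$ thus has rank one. It measures the donor and prepares it afresh, which destroys all entanglement with a reference qubit. The connection between resolved transitions and uncorrectable errors was noted in Ref.~\cite{jain}. Because $S^+S^-+S^-S^+=\openone$, we also have $\sum L^\dagger L=\gamma/2$, so these jumps occur at rate $\gamma/2$ whatever the state and the controls. After one jump the entanglement fidelity is at most $1/2$. Hence $\eps\ge\frac12(1-e^{-\gamma t/2})$. Additional electron dephasing leaves the argument unchanged.

\subsection{E. Storage at zero field}

Here $\mathcal H=A\,\bm S\cdot\bm I$, and the electron is replaced by an unpolarised one at the events of a Poisson process of rate $\gamma$. This is Eq.~(\ref{eq:me}) together with the dephasing required by isotropy, and it is the electron randomisation model of optical pumping~\cite{happer}.

\emph{The code.} Equation~(\ref{eq:code4}) satisfies $PQP\propto P$ for every polynomial $Q$ of degree at most two in $\bm F=\bm S+\bm I$. Terms with $\Delta m=\pm1$ vanish because all the $m$ are even. Both code words have $\langle F_z\rangle=0$ and $\langle F_z^2\rangle=8$, and their supports are disjoint. The only remaining element is $\bra{1_L}F_+^2\ket{0_L}$, which is proportional to $\bra{-2}F_+^2\ket{-4}-\bra4F_+^2\ket2=0$.

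Consider the spherical tensor operators of rank 0 or 1 that map the $F=4$ multiplet into the full donor space. They span seven dimensions: one of rank 0, and three of rank 1 for each of the two final multiplets. A product $E^\dagger E'$ of two of them acts on the $F=4$ multiplet and contains only ranks up to 2. It is therefore a polynomial $Q$ as above, and the code corrects all seven. Since $7\le2I+1$, one unitary read operation can send the qubit to the electron and the label of the error to the nucleus.

\emph{The weight of higher ranks.} Place the $F=4$ multiplet in a singlet with a fictitious reference spin $\bm R$ of the same length. The evolution commutes with rotations, so the state remains block diagonal in the total spin $K$ of $\bm R+\bm I+\bm S$, with weights $p_K$. Correspondingly, the storage channel is $\sum_Kp_K\Lambda_K$, where $\Lambda_K$ has Kraus operators of rank $K$ and preserves the trace by Schur's lemma. The read operation corrects $\Lambda_0$ and $\Lambda_1$, so $\eps\le\sum_{K\ge2}p_K$.

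Let $j$ be the total spin of $\bm R+\bm I$, and define
\begin{equation}
x=j(j+1)-\tfrac34=G+2\bm R\cdot\bm I,\qquad G=F(F+1)+I(I+1)-\tfrac34 .
\end{equation}
The value of $K$ is conserved between events. Just after an event the electron is unpolarised and independent. The probability of $K\ge2$ is then 0 for $j=1/2$ ($x=0$), $5/8$ for $j=3/2$ ($x=3$), and 1 for $j\ge5/2$ ($x\ge8$). In every case it is at most $5x/24$. So it is enough to bound $\langle x\rangle$ at the last event.

Up to the first event $K=0$, and hence $x=0$. Between two events separated by $\tau$, rotational symmetry implies that $\bm I$ is multiplied by a scalar $f(\tau)$. Let $P_\pm$ project onto the multiplets $F=I\pm\frac12$, which are split by $\Delta$. The projection theorem gives $P_+\bm SP_+=P_+\bm F/(2I+1)$, and $P_+\bm IP_-=-P_+\bm SP_-$. It follows that ${\rm Tr}(P_+\bm IP_-\!\cdot\bm I)=2I(I+1)/(2I+1)$. Dividing by ${\rm Tr}\,\bm I^2=2(2I+1)I(I+1)$, we find
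\begin{equation}
f(\tau)=1-\frac{2(1-\cos\Delta\tau)}{(2I+1)^2}\in[0,1].
\end{equation}
For gaps $\tau_i$ between successive events, therefore,
\begin{equation}
\langle x\rangle=G\Big[1-\prod_if(\tau_i)\Big]\le G\sum_i\left[1-f(\tau_i)\right].
\end{equation}
The mean density of gaps of length $\tau$ within $[0,t]$ is $g(\tau)=\gamma^2(t-\tau)e^{-\gamma\tau}$, and is zero for $\tau>t$. This function is convex and decreases to zero, so its cosine transform is non-negative. Consequently
\begin{equation}
\eps\le\frac{5G}{12(2I+1)^2}\int_0^tg(\tau)(1-\cos\Delta\tau)\,d\tau
\le\frac{5G}{12(2I+1)^2}\left(\gamma t-1+e^{-\gamma t}\right).
\end{equation}
With $F=4$ we have $G=44$ for $I=9/2$ and $G=35$ for $I=7/2$. These values give the constants in Eq.~(\ref{eq:zf}).

\end{widetext}

\end{document}
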